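\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\E{\mathbb{E}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\1{\mathbf{1}}
\def\cd{c_{\mathrm d}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Sampling triangle-free graphs across the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $G(n,p)$ conditioned on being triangle-free, with $p=c/\sqrt n$. Jenssen, Perkins, Potukuchi and Simkin showed that the Glauber dynamics for this distribution mixes rapidly for $c<1/\sqrt2$ and slowly for large $c$, and gave sampling and counting algorithms in these two ranges. We find the exact threshold for the dynamics: the mixing time is polynomial for $c<\cd$ and $e^{\Omega(\sqrt n)}$ for $c>\cd$, where $\cd\approx3.350$ is explicit. We also give polynomial-time sampling and counting algorithms for every $c$ other than the phase transition point $c^*\approx4.341$. The main new tools are a continuity method for spectral gaps, which needs a curvature bound only at typical configurations, and a sharp uniqueness theorem for the mean-field equation.
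\end{abstract}
\maketitle

\section{Introduction}

Write $\cT$ for the set of triangle-free graphs on $[n]$, $\mu_p$ for the law of $G(n,p)$, and $\mu_{\cT,p}$ for $\mu_p$ conditioned on $\cT$. This distribution changes character when $p=\Theta(n^{-1/2})$. Below that scale it has no global structure, and above it a sample is nearly bipartite~\cite{Luc}. We ask for which $p$ one can efficiently sample from $\mu_{\cT,p}$ and approximate $\mu_p(\cT)$, and for which $p$ the Glauber dynamics does the job.

Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} answered these questions at the two ends of the critical window. For $p\le cn^{-1/2}$ with $c<1/\sqrt2$, the Glauber dynamics mixes in $O(n^2\log n)$ steps. For $p\ge Cn^{-1/2}$ with $C$ a large constant, it needs $\Omega(e^{\sqrt n})$ steps, but other algorithms sample and count efficiently, to any accuracy $\eps\ge C'e^{-\sqrt n}$. To our knowledge neither range has since been extended.

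Much more is now known about the asymptotics of $\log\mu_p(\cT)$. After partial results in~\cite{JPPSlower,JPPSbp}, a variational formula valid in the whole window was proved by Kwan and Pham~\cite{KP} and by Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPSrs}. Kwan and Pham also evaluated it, with computer assistance, and found a single phase transition at $c^*\approx4.341$. These results determine $\mu_p(\cT)$ up to a factor $e^{o(n^{3/2})}$ and do not provide a sampler.

Our first result locates the threshold for the Glauber dynamics. Define
\begin{equation}\label{eqcd}
c(\ell)=\frac{\sqrt{2\ell}}{1-e^{-\ell}}\exp\left(\frac{2\ell e^{-\ell}}{(1-e^{-\ell})^2}\right),\qquad \cd=\min_{\ell>0}c(\ell)\approx3.350 .
\end{equation}

\begin{theorem}\label{thmGlauber}
Fix $c>0$ and consider the Glauber dynamics for $\mu_{\cT,p}$.
\begin{enumerate}
\item If $c<\cd$ and $p\le cn^{-1/2}$, the relaxation time is $O(n^2)$ and the mixing time is $O(n^{7/2})$.
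\item If $c>\cd$ and $p\ge cn^{-1/2}$, the mixing time is $e^{\Omega(\sqrt n)}$.
\end{enumerate}
\end{theorem}

So the dynamics slows down strictly before the phase transition. Our second result shows that this is no obstacle to computation. Call $M$ an $\eps$-relative approximation to $Z$ if $|\log(M/Z)|\le\eps$.

\begin{theorem}\label{thmAlg}
For each $\xi>0$ there is $\delta>0$ such that the following holds. Suppose that either
\[
p\le(c^*-\xi)n^{-1/2}\text{ and }\eps>0,\qquad\text{or}\qquad p\ge(c^*+\xi)n^{-1/2}\text{ and }\eps\ge e^{-\delta\sqrt n}.
\]
Then in randomized time polynomial in $n$ and $1/\eps$ one can
\begin{enumerate}
\item compute an $\eps$-relative approximation to $\mu_p(\cT)$, with success probability at least $2/3$;
\item sample from a distribution within total variation distance $\eps$ of $\mu_{\cT,p}$.
\end{enumerate}
\end{theorem}

The new content of both theorems is for $p=\Theta(n^{-1/2})$; for $p\ge Cn^{-1/2}$ we quote~\cite[Theorems 1.2 and 1.3]{JPPS}. Theorem~\ref{thmAlg} uses the optimal value found by Kwan and Pham (Theorem~\ref{thmKP} below). Theorem~\ref{thmGlauber} does not.

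The constant $\cd$ comes from the mean-field equation for a symmetric kernel $W$ on a probability space,
\begin{equation}\label{eqMF}
W(x,y)=c\exp\left(-\int W(x,z)W(z,y)\,dz\right).
\end{equation}

\begin{theorem}\label{thmUnique}
Equation~\eqref{eqMF} has a non-constant solution if and only if $c\ge\cd$.
\end{theorem}

Kwan and Pham~\cite{KP} observed that non-constant solutions with two equal blocks first appear at $c\approx3.350$. The point of Theorem~\ref{thmUnique} is that no solution of any shape appears earlier. The uniqueness regime of~\cite{JPPSbp} is $c<\sqrt{e/2}$.

\subsection{Techniques}

Path coupling, used in~\cite{JPPS}, counts disagreements and ignores their signs. We use instead the Bochner inequality for birth-and-death chains~\cite{BCDP,KKO,GJMPPS}; see also~\cite{CCCYZ}. It gives a spectral gap provided \emph{every} graph in the state space has least eigenvalue at least $-1/(4\lam)$, where $\lam=p/(1-p)$. Typical graphs have this property, but many triangle-free graphs do not.

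We therefore apply the inequality to a single function, a hypothetical eigenfunction with eigenvalue exactly $1/4$. Such a function must live near solutions of~\eqref{eqMF}. If the constant is the only solution available, the inequality gives a contradiction. Eigenvalues move continuously with $\lam$, so none can cross $1/4$, and the gap present at $\lam=0$ persists. The same argument applies to the chain killed when it ceases to be quasirandom, and this gives a simulated annealing algorithm up to $c^*$.

Above $c^*$ we follow the plan of~\cite{JPPS}: choose a bipartition, then the defect edges inside its parts, then the crossing edges. Reaching $c^*$ requires the exact limiting structure, which we deduce from the optimal value in~\cite{KP}. It also requires sharper estimates for the defects, which we get from the Bochner inequality and Weitz's recursion~\cite{Weitz}.

\subsection{Open questions}

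Theorem~\ref{thmAlg} falls short of a fully polynomial scheme for all $p$ in two ways.

\begin{question}
Can one treat $p=(c^*+o(1))n^{-1/2}$? Can the restriction on $\eps$ above $c^*$, which is of the same kind as in~\cite{JPPS}, be removed?
\end{question}

We identify the optimizers of the variational problem by differentiating its value in $c$, and this fails at $c^*$. We have also not optimized the exponent in Theorem~\ref{thmGlauber}; for $c<1/\sqrt2$ the bound of~\cite{JPPS} is better.

\begin{question}
Is the mixing time $O(n^2\log n)$ for all $c<\cd$? What is it at $\cd$?
\end{question}

\subsection{Organization}

Section~\ref{secPrelim} collects standard tools. Section~\ref{secMF} studies~\eqref{eqMF} and proves Theorem~\ref{thmUnique}, and Section~\ref{secLU} relates kernels to graphs. Sections~\ref{secLow} and~\ref{secHigh} treat sampling below and above $c^*$. Section~\ref{secSlow} proves slow mixing.

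\section{Preliminaries}\label{secPrelim}

\subsection{Notation}

From now on $\mu=\mu_{\cT,p}$, $N=\binom n2$, $\lam=p/(1-p)$ and $c=\lam\sqrt n$. We assume that $c$ is bounded and $n$ is large. To obtain estimates uniform over a compact range of $c$, it suffices to argue along sequences on which $c$ converges. We do so, writing $c$ for the limit as well, and we ignore inessential rounding.

The \emph{weight} of a family of graphs is $Z(\cA)=\sum_{G\in\cA}\lam^{|G|}$. Thus $\mu(G)=\lam^{|G|}/Z(\cT)$ and $\mu_p(\cT)=(1-p)^NZ(\cT)$. A vertex set $I$ has weight $\lam^{|I|}$. A pair is \emph{open} in $G$ if it is a non-edge whose ends have no common neighbor. If $\cS\subseteq\cT$ is closed under deleting edges, then $\mu(\cdot\mid\cS)$ is stochastically dominated by $G(n,p)$, since all conditional edge probabilities are at most $p$.

\subsection{Markov chains}

Let $\pi$ have full support on a family of graphs closed under deleting edges. Put $r_e(G)=\pi(G+e)/\pi(G)$ for $e\notin G$ and $r_e(G)=0$ for $e\in G$. Let $L$ generate the reversible chain that deletes each edge at rate $1$ and adds $e$ at rate $r_e$. With $\nabla_eg(G)=g(G+e)-g(G)$, its Dirichlet form is $\cE(g)=\E_\pi\sum_er_e(\nabla_eg)^2$.

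\begin{lemma}[{\cite[Lemma 2.3]{GJMPPS}}]\label{lemBochner}
Let $M_{ef}(G)=r_e(G)\,(r_f(G)-r_f(G+e))$, a symmetric matrix. For every $g$,
\[
\|Lg\|_{L^2(\pi)}^2\ge\cE(g)+\E_\pi\sum_{e,f}M_{ef}\,\nabla_eg\,\nabla_fg .
\]
\end{lemma}

For $\pi=\mu$ we have $r_e=\lam\1_{e\text{ open}}$. The \emph{Glauber dynamics} resamples a uniformly random pair given all other pairs. Its transition matrix is $P=I+L/((1+\lam)N)$, which is positive semidefinite. We use the usual definitions of mixing and relaxation time~\cite{LP}, and the standard reduction from counting to sampling along a sequence of activities~\cite{SVV}.

\subsection{Kernels}

A \emph{kernel} is a bounded symmetric function $W\ge0$ on the square of a probability space, often $[n]$ with the uniform measure. It is \emph{$K$-bounded} if $W\le K$. We also view $W$ as an operator, and write $W\circ W$ for its square. Set $\cut W=\sup_{|f|,|g|\le1}\ip{f,Wg}$. Inside norms and inner products, a graph $G$ stands for the kernel $\sqrt nA_G$, and ``within $\eta$'' refers to $\cut\cdot$. The $0/1$ kernel of open pairs is $O_G$. For $K$-bounded $W,W'$,
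\begin{equation}\label{eqLip}
\|W\circ W-W'\circ W'\|_1\le2K\cut{W-W'},\qquad \|W-W'\|_{\mathrm{op}}^4\le K^3\cut{W-W'}.
\end{equation}
The second bound follows by considering $\tr(W-W')^4$.

We use the following standard facts~\cite{Lov,CFZ}. Up to relabeling, $K$-bounded kernels form a compact space in the cut distance. Each is within $\eta$ of its average over a partition into $O_{K,\eta}(1)$ parts, so on $[n]$ they have an $\eta$-net of size $e^{O(n)}$. Finally, by the dense model theorem, for each $\eta$ there is $\eta'$ such that if $G\subseteq\Gamma$ and $\cut{\Gamma-K}\le\eta'$, then $G$ is within $\eta$ of a $K$-bounded kernel. Chernoff's bound then gives the following.

\begin{lemma}\label{lemDense}
Fix $K,\eta>0$. With probability $1-e^{-\Omega(n^{3/2})}$, every subgraph of $G(n,K/\sqrt n)$ is within $\eta$ of a $K$-bounded kernel.
\end{lemma}

\section{The mean-field equation}\label{secMF}

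Let $s(w)=w(1+\log(c/w))$ and
\[
F_c(W)=\frac12\iint s(W)-\frac16\tr W^3 .
\]
This is the functional of~\cite{KP,JPPSrs}, rescaled, and~\eqref{eqMF} is its stationarity condition. It is upper semicontinuous in the cut distance. The constant solution is the number $q$ with $q=ce^{-q^2}$. In terms of the rows $h_x=W(x,\cdot)$, the equation reads $h_x(y)=ce^{-\ip{h_x,h_y}}$. After modifying a solution on a null set we may assume that this holds everywhere.

\subsection{Two-block solutions}

A kernel equal to $a$ inside two blocks of measure $1/2$ and to $b$ between them solves~\eqref{eqMF} exactly when
\begin{equation}\label{eqab}
a=ce^{-(a^2+b^2)/2},\qquad b=ce^{-ab}.
\end{equation}
The solutions with $a\ne b$ are given by $t=e^{-\ell}$, $b=\sqrt{2\ell}/(1-t)$, $a=tb$ and $c=c(\ell)$, for $\ell>0$. Let
\[
J=\begin{pmatrix}1/a+a&b\\ b&1/b+a\end{pmatrix}.
\]

\begin{lemma}\label{lemBranch}
For each $c>\cd$ there is a unique $\ell$ with $c(\ell)=c$ and $c'(\ell)>0$. For this $\ell$, the matrix $J$ is positive definite and $ab<1/6$. If $c\ge4.34$, then also
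\begin{equation}\label{eqNum}
ab\le0.002,\qquad b\ge0.998c,\qquad c^2ab\le0.035 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{eqab} in $\ell$ gives $(b-a)'\det J=(1/a-1/b)(\log c)'$. Since $b-a=\sqrt{2\ell}$, the signs of $c'(\ell)$ and $\det J$ agree. Direct substitution gives $ab\det J=1-\gamma(\ell)$, where $\gamma=2\ell(2\ell-1+t)t(1+t)/(1-t)^3$. Now
\[
(\log\gamma)'=\frac1\ell+\frac{2-t}{2\ell-1+t}-\frac{2+\cosh\ell}{\sinh\ell}<\frac1\ell+\frac2\ell-\frac3\ell=0 .
\]
As $\gamma(4)>1>\gamma(9.2)$, the function $c(\ell)$ decreases to its minimum at a point of $(4,9.2)$ and then increases to infinity. The product $ab=\ell/(2\sinh^2(\ell/2))$ is decreasing, and is below $1/6$ at $\ell=4$. If $c\ge4.34$, then $\ell>9.2$ because $c(9.2)<4.3$. Each bound in~\eqref{eqNum} holds at $\ell=9.2$ and improves as $\ell$ grows.
\end{proof}

For $c>\cd$ we write $W_c$ for this two-block solution and $a,b$ for its values.

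\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thmUnique}]
The two-block solutions give one direction. For the other, let $W$ be a non-constant solution and let $S$ be the closure of its set of rows in $L^2$. The operator $W$ is compact and $h_x=ce^{-Wh_x}$, so $S$ is compact. Every $h\in S$ satisfies $h(z)=ce^{-\ip{h,h_z}}$ almost everywhere. Let $h,h'\in S$ attain
\[
m=\max_{f,f'\in S}\frac{\|f-f'\|^2}{\ip{f,f'}+1/2}>0,
\]
with $\|h'\|\ge\|h\|$, and put $\kappa=m+2$. Then $\|f\|^2+\|f'\|^2-\kappa\ip{f,f'}\le m/2$ on $S\times S$, with equality at $(h,h')$. Apply this to $(h,h_z)$ and use $\|h_z\|^2\ge2\ip{h',h_z}-\|h'\|^2$. Do the same with $h$ and $h'$ exchanged. With $\tau=\|h'\|^2-\|h\|^2\ge0$, we get almost everywhere
\[
h^\kappa/h'^2\le c^me^{m/2+\tau},\qquad h'^\kappa/h^2\le c^me^{m/2-\tau}.
\]
Let $\theta=e^{\tau/(\kappa+2)}\ge1$, $u=h/\theta$ and $u'=\theta h'$. Then both $u^\kappa/u'^2$ and $u'^\kappa/u^2$ are at most $c^me^{m/2}$. Moreover
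\[
\int(u^2+u'^2-\kappa uu')=\theta^{-2}\|h\|^2+\theta^2\|h'\|^2-\kappa\ip{h,h'}\ge m/2 .
\]
Choose a point where these bounds hold and the integrand is at least $m/2$. Write the values of $u,u'$ there as $w$ and $tw$, in some order, with $0<t\le1$. Then $w^m\le c^me^{m/2}t^2$, so
\[
m/2\le w^2\big((1-t)^2-mt\big)\le ec^2\,t^{4/m}\big((1-t)^2-mt\big).
\]
In particular $t<1$ and $y=mt/(1-t)^2$ lies in $(0,1)$. Set $\ell=\log(1/t)$, $v=4\ell t/(1-t)^2$ and $\zeta=v(1-y)/y$. Then $c(\ell)^2=ve^v/(2t)$, and the last display becomes
\[
c^2\ge\frac{y\,e^{v/y-1}}{2t(1-y)}=c(\ell)^2\,\frac{e^{\zeta-1}}{\zeta}\ge c(\ell)^2\ge\cd^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemLocalUnique}
For each $C$ there is $\eta_0>0$ such that, for $c\le C$, the only solution of~\eqref{eqMF} within $2\eta_0$ of a constant is $q$.
\end{lemma}

\begin{proof}
Let $W$ be within $2\eta_0$ of a constant $q'\ge0$, and let $f=h-h'$ be the difference of two rows. As $h,h'\le c$,
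\[
\|f\|^2/c\le\int f\log(h/h')=-\ip{f,Wf}\le\|W-q'\|_{\mathrm{op}}\|f\|^2 .
\]
By~\eqref{eqLip}, this forces $f=0$ when $\eta_0$ is small.
\end{proof}

\subsection{Maximizers}

\begin{theorem}[Kwan and Pham {\cite[Theorem 1.6 and the discussion after it]{KP}}]\label{thmKP}
Let $\varphi(c)=\max_WF_c(W)$. There is $c^*\approx4.341$ such that $\varphi(c)=F_c(q)$ for $c<c^*$ and $\varphi(c)=F_c(W_c)$ for $c>c^*$. The function $\varphi$ is differentiable except at $c^*$.
\end{theorem}

We need to know that there are no other maximizers.

\begin{prop}\label{propMax}
Up to relabeling, the only maximizer of $F_c$ is $q$ if $c<c^*$ and $W_c$ if $c>c^*$.
\end{prop}

\begin{proof}
Let $W$ be a maximizer, so that it solves~\eqref{eqMF}. Put $d=\iint W$ and $T=\tr W^3=\iint W\log(c/W)$. Then $\varphi(c)=d/2+T/3$. Since $\varphi(c')\ge F_{c'}(W)=\varphi(c)+\frac d2\log(c'/c)$ for all $c'$, we also have $d=2c\varphi'(c)$. So all maximizers share the same $d$ and $T$. For $c<c^*$ this gives $d=q$ and $\iint W\log W=q\log q$, whence $W=q$ by Jensen's inequality.

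Let $c>c^*$ and $\psi(w)=w(1+\frac12\log(c/w))$. This function is strictly concave, with $\psi'\ge1/2$ on $(0,c]$. Perturbing the underlying probability measure, as in Zykov symmetrization, shows that $\int s(h_x)-\frac12\ip{h_x,Wh_x}=\int\psi(h_x)$ is almost everywhere constant in $x$. Its average is $d+T/2$. After discarding a null set, therefore,
\begin{equation}\label{eqZykov}
\int\psi(h)=\psi_0:=\frac{\psi(a)+\psi(b)}2\qquad\text{for every row }h .
\end{equation}

We claim that $a\le W\le b$. Take the least $\alpha,\beta\ge0$ with $ae^{-\alpha}\le W\le be^\beta$. As $W\le c$, we have $\beta\le ab$. For a row $h$, let $\tilde h$ be its truncation to $[a,b]$. By~\eqref{eqZykov} and~\eqref{eqNum},
\[
\psi_0-0.51c\beta\le\int\psi(\tilde h)\le\psi_0+\alpha\psi(a).
\]
On $[a,b]$, $w^2$ is a convex function of $\psi(w)$. So $w^2\le\frac{a^2+b^2}2+B(\psi(w)-\psi_0)$, where the slope $B$ of the chord is at most $2(a+b)\le3c$. Also $h^2\le\tilde h^2+2c^2\beta$, and $3c\psi(a)\le0.04$ by~\eqref{eqNum}. Hence $\|h\|^2\le\frac{a^2+b^2}2+2c^2\beta+0.04\alpha$. Since $W\ge c\exp(-\sup_h\|h\|^2)$, it follows that $\alpha\le2.1c^2\beta$.

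Next, for $a\le v\le u\le b$,
\begin{equation}\label{eqPoint}
\psi(u)+\psi(v)-2\psi_0\le3c(uv-ab).
\end{equation}
Indeed, the left side is at most $\psi'(a)(v-a)-(b-u)/2$, and the right side equals $3cu(v-a)-3ca(b-u)$. We have $\psi'(a)\le0.3c^2$ and $3ca<1/2$, which settles the case $u\ge c/10$. If $u<c/10$, the left side is at most $0.44c-b<-3cab$.

Integrating~\eqref{eqPoint}, any two rows satisfy
\[
\ip{h,h'}\ge e^{-2\alpha}\ip{\tilde h,\tilde h'}\ge e^{-2\alpha}(ab-0.34\beta)\ge ab-(4.2c^2ab+0.34)\beta\ge ab-\beta/2 .
\]
So $W\le be^{\beta/2}$. Thus $\beta=\alpha=0$, as claimed.

Now $W$ takes values in $[a,b]$, has mean $(a+b)/2$, and satisfies $\iint\psi(W)=\psi_0$. By strict concavity $W\in\{a,b\}$ almost everywhere, and by~\eqref{eqZykov} each row takes each value on half the space. By~\eqref{eqMF} and~\eqref{eqab}, $W(x,y)=a$ then forces $h_x=h_y$, and $W(x,y)=b$ forces $h_x=a+b-h_y$. So $W$ is a relabeling of $W_c$.
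\end{proof}

\section{Local uniformity and large deviations}\label{secLU}

In this section $K$ is fixed, $c\le K$, and implicit constants depend only on $K$ unless stated otherwise.

\subsection{The neighborhood of one vertex}

We count neighborhoods one vertex at a time, in the manner of Kleitman and Winston~\cite{KW}. Let $H$ be a graph on $U\subseteq[n]$ with $\Delta(H)\le K\sqrt n$, and suppose it is within $\eta$ of a $K$-bounded kernel $W$ on $U\times U$. We normalize as on $[n]$. Fix $y\in[-1,1]^U$. For a sequence $w_1,\dots,w_m\in U$ with $m\le K\sqrt n$, let $U_j$ be the set of vertices with no neighbor among $w_1,\dots,w_j$, and put
\[
g_j=\frac1{\sqrt n}\sum_{i\le j}W(w_i,\cdot),\qquad\Phi_j=\sum_{u\in U_j}y(u)e^{g_j(u)} .
\]
Call step $j$ \emph{exceptional} if $|\Phi_j-\Phi_{j-1}|>\sqrt{\eta n}$. Give the sequence weight $\lam^m/m!$.

\begin{lemma}\label{lemStar}
Given $w_1,\dots,w_{j-1}$, only $O(\sqrt\eta\,n)$ choices of $w_j$ are exceptional. Given $\theta,M>0$, if $\eta$ is small enough, the sequences with $\max_j|\Phi_j-\Phi_0|>\theta n$ have total weight at most $e^{-M\sqrt n}$.
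\end{lemma}

\begin{proof}
The function $f=ye^{g_{j-1}}\1_{U_{j-1}}$ is bounded and does not depend on $w_j$, and
\[
\Phi_j-\Phi_{j-1}=-\sum_u\big(A_H(w_j,u)-W(w_j,u)/\sqrt n\big)f(u)+O(1).
\]
The absolute values of these sums, over all choices of $w_j$, add up to $O(\eta n^{3/2})$. This proves the first claim. Every increment is $O(\sqrt n)$, so for small $\eta$ a deviation of $\theta n$ needs $\Omega(\theta\sqrt n)$ exceptional steps. Such sequences have weight at most $\sum_m\frac{(2\lam n)^m}{m!}\,O(\sqrt\eta)^{\Omega(\theta\sqrt n)}$.
\end{proof}

For $c>\cd$ define
\[
\Psi(x,y)=\frac{s(x)+s(y)}2-\frac{a(x^2+y^2)+2bxy}8 .
\]

\begin{cor}\label{corRow}
Let $W$ be $W_c$ on two parts $A,B$, each of size $(1/2\pm\eta)n$. For $0\le x,y\le K$, the independent sets of $H$ with $x\sqrt n/2$ vertices in $A$ and $y\sqrt n/2$ in $B$ have total weight $\exp(\sqrt n(\Psi(x,y)\pm\delta))$, where $\delta\to0$ as $\eta\to0$. This remains true if the sets must avoid a given set of $\sqrt\eta\,n$ vertices.
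\end{cor}

\begin{proof}
List the vertices in $A$ first, and apply Lemma~\ref{lemStar} with the test functions $\1_A$ and $\1_B$. The function $g_j$ is constant on each part. As long as neither $\Phi$ has moved by $\theta n$, the number of available choices for $w_j$ is $(1+O(\theta+\eta))\frac n2e^{-g_{j-1}(w_j)}$. Multiplying these numbers and applying Stirling's formula gives the upper bound, since the other sequences are negligible. For the lower bound, use only non-exceptional steps and permitted vertices. This loses $O(\sqrt\eta\,n)$ choices at each step.
\end{proof}

\subsection{Open pairs}

\begin{lemma}\label{lemLU}
For $\delta,M>0$ there are $\eta>0$ and a family $\cB$ with $\sum_{G\in\cB}(K/\sqrt n)^{|G|}\le e^{-Mn^{3/2}}$ such that the following holds. If $G\notin\cB$ has $\Delta(G)\le K\sqrt n$ and is within $\eta$ of some $K$-bounded kernel, then for every $K$-bounded $W$,
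\[
\cut{O_G-e^{-W\circ W}}\le\delta+2K\cut{G-W}.
\]
\end{lemma}

\begin{proof}
We may take $c=K$. Fix an $\eta$-net of $K$-bounded kernels, of size $e^{O_\eta(n)}$. Let $\cB$ consist of the graphs $G$ with $\Delta(G)\le K\sqrt n$ for which some $W$ in the net has $\cut{G-W}\le2\eta$ and $\cut{O_G-e^{-W\circ W}}>\delta/2$. By~\eqref{eqLip} it is enough to bound the weight of $\cB$.

Split $[n]$ into groups of size $\sigma n$, with $\sigma\ll\delta$ and $\eta\le\sigma^2$. For $G\in\cB$, some group $X$ and some $z\in\{\pm1\}^n$ satisfy
\begin{equation}\label{eqWitness}
\sum_{v\in X}\Big|\sum_uz(u)\big(O_G-e^{-W\circ W}\big)(v,u)\Big|\ge\delta\sigma n^2/2 .
\end{equation}
Let $U=[n]\setminus X$ and $H=G[U]$. For $v\in X$, let $\Phi^v$ be the process above for the sequence $N(v)\cap U$ and the test function $y=ze^{-(W\circ W)(v,\cdot)}$.

Replacing each inner sum in~\eqref{eqWitness} by $\Phi^v_m-\Phi^v_0$ changes the total by $O(\sigma^2n^2)$. To see this, note that there are $\sigma^2n^2$ terms with $u\in X$. The number of terms where $u$ is adjacent to $v$ or to $N(v)\cap X$ is $O(\sqrt n\,(n+e(X)))=O(\sigma^2n^2)$. Finally, for each $u$, the bound $\cut{G-W}\le2\eta$ gives $\sum_{v\in X}|g^v_m(u)-(W\circ W)(v,u)|=O(\sigma^2n)$.

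Hence $|\Phi^v_m-\Phi^v_0|>\delta n/8$ for $\Omega(\delta\sigma n)$ vertices $v\in X$. Given $W,X,z,H$, the possible sets $N(v)\cap U$ of each such vertex have weight at most $e^{-M'\sqrt n}$ by Lemma~\ref{lemStar}, where $M'\to\infty$ as $\eta\to0$. All other edges contribute a factor at most $(1+\lam)^N\le e^{Kn^{3/2}}$. There are $e^{O_\eta(n)}$ choices for $W,X,z$ and the set of such vertices. Now take $\eta$ small.
\end{proof}

\subsection{The weight of a cut-norm neighborhood}

We need a localized form of the variational formula of~\cite{KP,JPPSrs}, which also covers kernels that are not optimal. The guided process in its proof is a variant of the one in~\cite{JPPSrs}.

\begin{lemma}\label{lemLDP}
Let $c\in[1/K,K]$ and $\delta>0$.
\begin{enumerate}
\item There is $\eta>0$ such that if every member of $\cA\subseteq\cT$ is within $\eta$ of a $K$-bounded kernel, then $Z(\cA)\le\exp(n^{3/2}(\sup F_c(W')+\delta))$. The supremum is over $K$-bounded $W'$ within $\delta$ of a member of $\cA$.
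\item If $W$ is $q$ or $W_c$, the triangle-free graphs within $\delta$ of $W$ have weight at least $\exp(n^{3/2}(F_c(W)-\delta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a positive $K$-bounded step kernel, $M$ a large integer and $t_j=j/M$. Start from $G_0=\emptyset$. For $0\le j<M$ let $G_{j+1}=G_j\cup E_j$, where $E_j$ contains each open pair $e$ of $G_j$ independently with probability
\[
\rho_j(e)=\frac{V(e)\exp(t_j^2(V\circ V)(e))}{M\sqrt n}.
\]
A run ending at a graph $G$ with $O(n^{3/2})$ edges has probability
\begin{equation}\label{eqRun}
(\lam/M)^{|G|}\exp(-n^{3/2}\Xi+O(n)),
\end{equation}
where
\[
\Xi=\frac12\sum_j\Big(\big\langle E_j,\log(c/V)-t_j^2V\circ V\big\rangle+\tfrac1M\big\langle O_{G_j},Ve^{t_j^2V\circ V}\big\rangle\Big).
\]
Substituting $V/M$ for $E_j$ and $e^{-t_j^2V\circ V}$ for $O_{G_j}$ turns $\Xi$ into $F_c(V)+O(1/M)$.

(1) At the cost of a factor $e^{O_\eta(n)}$, assume that all of $\cA$ is within $2\eta$ of one kernel $W$. Each member has $O(\eta n)$ vertices of degree above $2K\sqrt n$. Isolating them costs a factor $2^n(1+\lam)^{O(\eta n^2)}$ and leaves a graph within $O(\eta)$ of $W$. So assume also that all degrees are at most $2K\sqrt n$.

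Let $W'$ be the average of $W$ over a partition into $k=k(\theta)$ parts with $\cut{W-W'}\le\theta$, and let $V=\max(W',\theta)$. Choose $\theta$ and $1/M$ small, then $\delta_1$ small in terms of $\theta,k,M$, then $\eta$ smaller still. Every $M$-coloring of the edges of $G\in\cA$ is a run, because $G$ is triangle-free. For most colorings, each $E_j$ is within $O(\eta)$ of $W/M$. Apply Lemma~\ref{lemLU} with error $\delta_1$. The runs with some $G_j\in\cB$ contribute negligibly to the sum of $(\lam/M)^{|G|}$. In the other runs, $O_{G_j}$ is within $2\delta_1$ of $e^{-t_j^2W\circ W}$.

All test functions in $\Xi$ are step functions on the $k$ parts. So we may replace $E_j$ by $W'/M$ and $O_{G_j}$ by $e^{-t_j^2W\circ W}$, with arbitrarily small total error. By~\eqref{eqLip}, $\Xi\le F_c(W')+\delta/2$. The probabilities~\eqref{eqRun} sum to at most $1$, which proves (1).

(2) Take $V=W$, and draw each $E_j$ conditioned on $G_{j+1}$ being triangle-free. The resulting graph is dominated by $G(n,O(n^{-1/2}))$. By Lemmas~\ref{lemDense} and~\ref{lemLU}, with high probability each $G_j$ has degrees $O(\sqrt n)$ and satisfies the conclusion of Lemma~\ref{lemLU} with error $1/M$. For such $G_j$, Harris's inequality shows that the conditioning event has probability $\exp(-O(n^{3/2}/M^2))$. By Bernstein's inequality and a union bound, the unconditioned probability that $\cut{E_j-\sqrt n\rho_jO_{G_j}}>M^{-5/4}$ is $\exp(-\Omega(n^{3/2}/M^{3/2}))$. For large $M$ this event is therefore unlikely even after conditioning.

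Writing $\eta_j=\cut{G_j-t_jW}$, we obtain with high probability
\[
\cut{E_j-W/M}=O(\eta_j/M+M^{-5/4})\quad\text{for all }j .
\]
Hence $\eta_j=O(M^{-1/4})$ for all $j$, and $\Xi=F_c(W)+O(M^{-1/4})$. The conditioning multiplies~\eqref{eqRun} by at most $\exp(O(n^{3/2}/M))$, and each $G$ arises from at most $M^{|G|}$ runs. These runs have total probability at least $1/2$, so (2) follows.
\end{proof}

\begin{cor}\label{corStructure}
Let $c>0$, $c\ne c^*$ and $\eta>0$. With probability $1-e^{-\Omega(n^{3/2})}$, $G\sim\mu$ is within $\eta$ of $q$ if $c<c^*$, and within $\eta$ of $W_c$ on some equipartition if $c>c^*$.
\end{cor}

\begin{proof}
By Proposition~\ref{propMax}, compactness and semicontinuity, $F_c$ is bounded away from $\varphi(c)$ on kernels at cut distance at least $\eta/2$ from the maximizer. Combine Lemma~\ref{lemDense} with both parts of Lemma~\ref{lemLDP}.
\end{proof}

\section{Sampling below the phase transition}\label{secLow}

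Fix $C$, take $\eta_0$ from Lemma~\ref{lemLocalUnique}, and let $\cQ$ be the set of triangle-free graphs within $\eta_0$ of some constant. For $\Omega\subseteq\cT$ let $L_\Omega=\1_\Omega L\1_\Omega$, acting on functions supported on $\Omega$. It generates the chain killed on leaving $\Omega$.

\begin{prop}\label{propGap}
Let $\Omega=\cQ$, or let $\Omega=\cT$ and $C<\cd$. For large $n$ and all $0<c\le C$, the operator $-L_\Omega$ has exactly one eigenvalue in $[0,1/4]$.
\end{prop}

\begin{proof}
The eigenvalues are real, nonnegative and continuous in $\lam$, and $\Omega$ does not depend on $\lam$. At $\lam=0$ the matrix is triangular with diagonal entries $|G|$. So $0$ is a simple eigenvalue and all others are at least $1$. It therefore suffices to show that $1/4$ is never an eigenvalue. Suppose, along a sequence with $n\to\infty$, that $-L_\Omega g=g/4$ and $\|g\|=1$ in $L^2(\mu)$.

\emph{Step 1: burn-in.} Let $P_t=e^{tL}$. We have $|g|\le e^{t/4}P_t|g|$. By Jensen's inequality and reversibility, for any family $\cA$,
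\[
\|\1_\cA g\|^2\le e^{t/2}\max_GP_t(G,\cA).
\]
Take $t=200\log n$. With probability $1-O(n^{-198})$, every pair has been resampled by time $t$. The current graph is then contained in the set of pairs whose last update attempted an insertion, which is a copy of $G(n,p)$.

Let $K=C+1$. Let $\cD$ be the family of subgraphs of graphs $\Gamma$ with $\Delta(\Gamma)\le K\sqrt n$ and $\|A_\Gamma-p\1\1^{\mathsf T}\|\le n^{1/3}$. The Chernoff and matrix Bernstein inequalities show that $G(n,p)\in\cD$ with probability $1-n^{-\omega(1)}$. Also, $G(n,p)$ contains a member of a family $\cB$ from Lemma~\ref{lemLU} with probability at most $e^{-Mn^{3/2}}$. Hence, for each such family,
\begin{equation}\label{eqBurn}
\|\1_{\cD^c\cup\cB}\,g\|^2=O(n^{-98}).
\end{equation}

\emph{Step 2: a nearly stationary measure.} Fix a small $\eta<\eta_0/3$. We use an exponential weight, as in Agmon's decay estimates~\cite{Agmon}. Let $\phi(G)$ be $\cut{G-q}/\eta-1$ truncated to $[0,1]$, and let $\chi=n^{10\phi}$. Adding an edge changes $\log\chi$ by $O(n^{-3/2}\log n)$. Since $\chi^2g$ is supported on $\Omega$,
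\[
\cE(\chi g)=\ip{\chi^2g,-Lg}+\sum_{G}\sum_{e\text{ open}}\lam\mu(G)\,g(G)g(G+e)(\nabla_e\chi)^2\le\big(\tfrac14+o(1)\big)\|\chi g\|^2 .
\]
The probability measure $\nu=\chi^2g^2\mu/\|\chi g\|^2$ therefore satisfies
\[
\sum_{G}\sum_{e\text{ open}}\big(\sqrt{\nu(G+e)}-\sqrt{\lam\nu(G)}\big)^2\le1 .
\]
By Cauchy--Schwarz and~\eqref{eqBurn},
\begin{equation}\label{eqBalance}
\sum_{G}\sum_{e\text{ open}}|\nu(G+e)-\lam\nu(G)|=O(n),\qquad\nu(\cD^c\cup\cB)=o(1).
\end{equation}

\emph{Step 3: $\nu$ concentrates near $q$.} We first show that $\cut{G-cO_G}\to0$ in $\nu$-probability. To do this we pick test vectors in a way that is insensitive to single edges, using the exponential mechanism of~\cite{MT}. For $x,y\in\{\pm1\}^n$ let $m_G(x,y)=x^{\mathsf T}(A_G-\lam O_G)y$. Draw $(x,y)$ with probability proportional to $\exp(n^{-1/4}m_G(x,y))$, and let $f_G(uv)\in[-2,2]$ be the mean of $x_uy_v+x_vy_u$. The mean of $m_G$ is within $n^{1/4}\log4^n$ of its maximum, so
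\[
n^{3/2}\cut{G-cO_G}\le\sum_{e\in G}f_G(e)-\lam\sum_{e\text{ open}}f_G(e)+O(n^{5/4}).
\]
The $\nu$-expectation of the difference of sums on the right is
\[
\sum_G\sum_{e\text{ open}}\big(\nu(G+e)f_{G+e}(e)-\lam\nu(G)f_G(e)\big).
\]
If $G\in\cD$, adding $e$ changes $m_G$ by $O(1)$, and so changes $f_G(e)$ by $O(n^{-1/4})$. By~\eqref{eqBalance} the expectation is $o(n^{3/2})$, as required.

The kernel $W=cO_G$ is $K$-bounded. Lemma~\ref{lemLU} now gives $\cut{W-ce^{-W\circ W}}\to0$ in $\nu$-probability. By compactness and~\eqref{eqLip}, $W$ is at cut distance $o(1)$ from a solution of~\eqref{eqMF}. That solution is $q$, by Theorem~\ref{thmUnique} if $\Omega=\cT$ and by Lemma~\ref{lemLocalUnique} if $\Omega=\cQ$. Thus $\nu(\phi=0)\to1$, so $\|\chi g\|^2\le2$. It follows that
\begin{equation}\label{eqAgmon}
\|\1_{\{\phi=1\}\cup\cD^c}\,g\|^2=O(n^{-20}).
\end{equation}

\emph{Step 4: curvature.} Call $G$ \emph{good} if $G\in\cD$ and $\cut{G-q}\le3\eta$. We bound the least eigenvalue $\lam_{\min}$ of $A_G$ for good $G$. Split a unit vector as $f=f_1+f_2$, where $f_2$ consists of the entries of absolute value above $R/\sqrt n$. Then $f_1^{\mathsf T}A_Gf_1\ge-3\eta R^2\sqrt n$. Since $\|f_2\|_1\le\sqrt n/R$, the remaining terms have absolute value at most $2|f|^{\mathsf T}A_\Gamma|f_2|\le2K\sqrt n/R+2n^{1/3}$. Taking $R$ large and then $\eta$ small gives $\lam_{\min}\ge-1/(4\lam)$.

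In Lemma~\ref{lemBochner} the diagonal of $M$ is nonnegative. Off the diagonal, $M_{ef}=\lam^2$ if $e=uv$ and $f=uw$ are open and $vw\in G$, and $M_{ef}=0$ otherwise. Grouping these terms by $u$,
\[
\|Lg\|^2\ge\E_\mu\Big[(1+2\lam\lam_{\min})\sum_er_e(\nabla_eg)^2\Big].
\]
The factor $1+2\lam\lam_{\min}$ is at least $1/2$ for good $G$ and at least $-n$ always. If $G$ is not good, then $G$ and each $G+e$ lie in the set in~\eqref{eqAgmon}. So $\|Lg\|^2\ge\cE(g)/2-o(1)=1/8-o(1)$.

On the other hand, $Lg=-g/4$ on $\Omega$. Every graph in $\Omega$ with a neighbor outside $\Omega$ has $\phi=1$, and $\|L\|=O(n^2)$, so~\eqref{eqAgmon} gives $\|\1_{\Omega^c}Lg\|=o(1)$. Hence $\|Lg\|^2=1/16+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGlauber}(1)]
By Proposition~\ref{propGap} with $\Omega=\cT$, the relaxation time is at most $4(1+\lam)N$. After $2n^2\log n$ steps every pair has been resampled with probability $1-o(1)$. On that event the chain is at $G$ with probability at most $p^{|G|}\le Z(\cT)\mu(G)$. Since $\log Z(\cT)=O(n^{3/2})$, a further $O(n^2\cdot n^{3/2})$ steps suffice.
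\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAlg} for $p\le(c^*-\xi)n^{-1/2}$]
It is enough to sample, since counting reduces to sampling at smaller activities. For $c\le1$ use Theorem~\ref{thmGlauber}(1). For larger $c$, start from a sample at $\lam=n^{-1/2}$. Raise $\lam$ to its target in $O(n^2)$ stages, by a factor at most $1+n^{-2}$ each time, and run $t=n^4$ Glauber steps at each stage.

Consider one stage, with stationary measure $\mu$. Let $f\le e$ be the density of the previous stationary measure with respect to $\mu$. By Corollary~\ref{corStructure}, $\mu(\cQ^c)\le\zeta=e^{-\Omega(n^{3/2})}$, uniformly over stages. Started from $f\mu$, the chain leaves $\cQ$ within $t$ steps with probability at most $e(t+1)\zeta$. By Proposition~\ref{propGap}, all eigenvalues of the killed transition matrix other than the top one lie in $[0,1-1/(5N)]$. So $P^tf$ is within $e^{-\Omega(n^{3/2})}$, in $L^1(\mu)$, of a multiple of the nonnegative top eigenfunction. The same holds for $P^t1=1$. Both are probability densities, so $\|P^tf-1\|_1=e^{-\Omega(n^{3/2})}$.

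Errors add over the stages. The algorithm thus achieves any accuracy $\eps\ge e^{-\delta n^{3/2}}$, for some $\delta>0$. For smaller $\eps$, draw from $G(n,p)$ until a triangle-free graph appears. Each trial succeeds with probability at least $(1-p)^N\ge\eps^{O(1)}$.
\end{proof}

\section{Sampling above the phase transition}\label{secHigh}

Throughout this section $c>c^*>4.34$ is bounded and $D=\lfloor1/(50\lam)\rfloor$. Call a partition $\{A,B\}$ of $[n]$ \emph{balanced} if both parts have size at least $0.499n$. Call it \emph{admissible} for $G\in\cT$ if it is balanced and $\Delta(G[A]\cup G[B])\le D$. Let $Z_{A,B}$ be the weight of the graphs for which $\{A,B\}$ is admissible, and let $Z^*=\sum Z_{A,B}$, summed over balanced partitions.

We use the following description from~\cite{JPP,JPPS}. Given the \emph{defect graph} $H=G[A]\cup G[B]$, the crossing edges follow the hard-core model at activity $\lam$ on the Cartesian product $H_\square$ of $G[A]$ and $G[B]$. We call the vertices of $H_\square$ \emph{sites}. Write $Y(\Gamma)$ for the hard-core partition function of a graph $\Gamma$. Then $H$ has law $\pi(H)\propto\lam^{|H|}Y(H_\square)$ on triangle-free graphs of maximum degree at most $D$. Note that $\lam\Delta(H_\square)\le2D\lam\le0.04$.

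\subsection{The defect distribution}

\begin{prop}\label{propDefect}
For every balanced partition, the generator $L$ associated with $\pi$ has spectral gap at least $1/2$.
\end{prop}

\begin{proof}
Fix $H$ and a pair $e=uv$ that can be added to it, say inside $A$. Adding $e$ adds to $H_\square$ the edges $\{uw,vw\}$ for $w\in B$. Add these one at a time, and let $\Gamma_w$ be the graph just before step $w$. Then
\[
r_e(H)=\lam\prod_{w\in B}(1-\pi_w),
\]
where $\pi_w\le\lam^2$ is the probability that both $uw$ and $vw$ are occupied in the hard-core model on $\Gamma_w$.

For a site $z$ of a graph $\Gamma$, put $\omega_z(\Gamma)=\log(Y(\Gamma)/Y(\Gamma-z))\in[0,\lam]$. If $z_1,z_2,\dots$ are the neighbors of $z$, then
\begin{equation}\label{eqRec}
\omega_z(\Gamma)=\log\Big(1+\lam\exp\Big(-\sum_i\omega_{z_i}(\Gamma-z-z_1-\dots-z_{i-1})\Big)\Big).
\end{equation}
In the same way, $\log(\lam^2/\pi_w)$ is a telescoping sum of at most $4D+2$ terms $\omega_z$, one for each site in the closed neighborhoods of $uw$ and $vw$. So $\pi_w\ge0.92\lam^2$ and
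\[
r_e\le r:=\lam e^{-0.459c^2}.
\]

Now let $f\notin H+e$ be another pair inside $A$ or $B$. For a subgraph $\Gamma$ of $(H+e)_\square$, let $\Gamma^f$ be obtained by adding the product edges of $f$ between sites of $\Gamma$. These edges form a matching, and a given site meets that matching for at most $n$ choices of $f$. In~\eqref{eqRec}, list the new neighbor last. The outer function is $\lam$-Lipschitz, so induction on the number of sites gives
\[
\sum_f|\omega_z(\Gamma^f)-\omega_z(\Gamma)|\le\frac{n\lam^2}{1-2D\lam}\le\frac{n\lam^2}{0.96}.
\]
Passing from $\Gamma_w$ to $\Gamma_w^f$ therefore changes $\log\pi_w$ by amounts whose sum over $f$ is at most $2n\lam+(4D+2)n\lam^2/0.96\le2.1n\lam$. The term $2n\lam$ accounts for new neighbors of $uw$ and $vw$. Summing over $w$, and over those $f$ for which $H+e+f$ is allowed,
\begin{equation}\label{eqInfl}
\sum_f|r_f(H)-r_f(H+e)|\le r\sum_f\Big|\log\frac{r_e(H+f)}{r_e(H)}\Big|\le1.1\,rn^2\lam^3 .
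\end{equation}
Here we used $r_f(H+e)/r_f(H)=r_e(H+f)/r_e(H)$.

Consider the matrix $M$ of Lemma~\ref{lemBochner}. For each vertex $v$ of degree $D-1$ in $H$, subtract the positive semidefinite matrix $(r_er_f\1_{v\in e}\1_{v\in f})_{e,f}$. This removes all off-diagonal entries caused by the degree bound. Row $e$ of the remainder consists of a diagonal entry of absolute value at most $r_er$, at most $2D$ entries of size at most $r_er$ caused by triangles, and the entries controlled by~\eqref{eqInfl}. Its absolute sum is at most
\[
r_er(1+2D+1.1n^2\lam^3)\le r_e(0.05+1.1c^4)e^{-0.459c^2}\le0.07r_e .
\]
Thus $\|Lg\|^2\ge\cE(g)/2$ for all $g$, which gives the gap.
\end{proof}

\subsection{Admissible partitions}

\begin{prop}\label{propPeierls}
The graphs with no admissible partition have weight at most $e^{-\Omega(\sqrt n)}(Z(\cT)+Z^*)$. The graphs with more than one contribute at most $e^{-\Omega(\sqrt n)}Z^*$ to $Z^*$.
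\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{eqPsiGap}
\Psi(x,y)<\Psi(0,c)\qquad\text{whenever }\min(x,y)\ge0.034/b .
\end{equation}
Assume $x\le y$. Put $z=bx/2\ge0.017$ and $\kappa=bc/2\ge9.39$, and note that $2\Psi(0,c)=c-ac^2/4$. If $z\ge1.6$, then $bxy/2\ge0.8(x+y)$. So $2\Psi(x,y)\le2ce^{-0.8}<0.9c$, which suffices. Otherwise, maximizing over $y$ gives $2\Psi(x,y)\le s(x)+ce^{-z}$. By~\eqref{eqNum} it is then enough to show
\[
1+\log(\kappa/z)+0.0044/z<\kappa(1-e^{-z})/z .
\]
The worst case is $\kappa=9.39$, and both sides decrease in $z$. On $[0.017,0.4]$ the left side is below $7.6$ and the right side is above $7.7$. On $[0.4,1.6]$ the corresponding numbers are $4.2$ and $4.6$. This proves~\eqref{eqPsiGap}.

Choose constants $1\gg\theta\gg\sigma\gg\eta$. By Corollary~\ref{corStructure} and domination by $G(n,p)$, the following hold for $G\sim\mu$ with probability $1-e^{-\Omega(\sqrt n)}$:
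\begin{itemize}
\item $G$ is within $\eta$ of $W_c$ on some equipartition;
\item $\Delta(G)\le2c\sqrt n$;
\item every set of $k\le\sigma n$ vertices spans at most $\theta k\sqrt n$ edges.
\end{itemize}
Let $G$ have these properties and let $(A,B)$ be a maximum cut. The blocks of $W_c$ form its unique maximum cut. So, with an error that tends to $0$ with $\eta$, the parts have size $n/2$ and $G$ is close to $W_c$ on $(A,B)$. Let $S$ be the set of vertices with more than $D$ neighbors in their own part, and let $k=|S|$. Since $a\sqrt n/2<D/10$, we have $k\le\sigma n$. If $k=0$, the cut is admissible.

Suppose $k\ge1$. As the cut is maximum, each vertex of $S$ has more than $D$ neighbors in both parts. All but $O(\theta k)$ of them have at least $0.9D$ neighbors in each of $A\setminus S$ and $B\setminus S$. Fix $S$, the graph $G-S$ and its partition. By Corollary~\ref{corRow}, \eqref{eqPsiGap} and compactness, there is $\gamma=\gamma(c)>0$ such that the possible sets of edges meeting $S$ have total weight at most
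\[
n^{O(k)}(1+\lam)^{k^2+O(\theta kn)}e^{k\sqrt n(\Psi(0,c)-3\gamma)}\le e^{k\sqrt n(\Psi(0,c)-2\gamma)} .
\]
For comparison, put all of $S$ into $A$ and join each of its vertices to an independent subset of $B\setminus S$. This produces graphs with an admissible partition. By Corollary~\ref{corRow} the new edges have total weight at least $e^{k\sqrt n(\Psi(0,c)-\gamma)}$. Each term of $Z^*$ is produced at most $2n^k$ times. So the graphs with $k\ge1$ have weight at most $Z^*\sum_{k\ge1}2n^ke^{-\gamma k\sqrt n}$. This proves the first claim.

For the second claim, fix $\{A,B\}$ and a defect graph, and draw the crossing edges. Another partition arises by moving sets $S_A\subseteq A$ and $S_B\subseteq B$, with $1\le j=|S_A|+|S_B|\le n/2$ and, say, $|S_A|\ge|S_B|$. If it is admissible, at most $D|S_A|$ of the sites in $S_A\times(B\setminus S_B)$ are occupied. There are at least $0.249n|S_A|$ such sites. Reveal them in turn. A site with no revealed occupied neighbor is occupied with conditional probability at least $p(1-2Dp)\ge0.9p$. While at most $D|S_A|$ sites are occupied, at most $2D^2|S_A|$ have such a neighbor. The probability in question is therefore at most
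\[
\mathbb P\big(\mathrm{Bin}(0.24n|S_A|,\,0.9p)\le D|S_A|\big)\le e^{-\Omega(j\sqrt n)} .
\]
A union bound over the at most $n^j$ partitions, for each $j$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAlg} for $p\ge(c^*+\xi)n^{-1/2}$]
By~\cite[Theorem 1.3]{JPPS} we may assume that $c$ is bounded. By Proposition~\ref{propPeierls}, $Z^*=(1+e^{-\Omega(\sqrt n)}O(1))Z(\cT)$. Moreover, the following procedure samples from $\mu$ up to error $e^{-\Omega(\sqrt n)}$: choose a balanced partition with probability $Z_{A,B}/Z^*$, choose $H\sim\pi$, and choose the crossing edges from the hard-core model on $H_\square$. It remains to implement it.

The hard-core model on $H_\square$ satisfies Dobrushin's condition, so it can be sampled to accuracy $\eps'$ in time polynomial in $n$ and $\log(1/\eps')$. To sample from $\pi$, repeat the following step. Pick a uniformly random pair $e$ inside $A$ or $B$. If $e\in H$, delete it with probability $1/2$. If $e$ can be added, draw crossing edges given $H$; if the ends of $e$ have no common neighbor, add $e$ with probability $\lam/2$. An addable pair is thus added with probability $r_e/2$. By Proposition~\ref{propDefect}, this lazy chain mixes from $H=\emptyset$ in polynomial time.

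Proposition~\ref{propDefect} and its proof remain valid if the factor $\lam^{|H|}$ is replaced by $\lam'^{|H|}$ with $\lam'\le\lam$. At $\lam'=0$ the partition function is $(1+\lam)^{|A||B|}$. The reduction from counting to sampling therefore approximates $Z_{A,B}$. This number depends only on $|A|$, so we can approximate $Z^*$ and sample the partition.
\end{proof}

\section{Slow mixing above $\cd$}\label{secSlow}

Let $c>\cd$ be bounded and put $K=c+1$. Fix an equipartition $(A,B)$ and place $W_c$ on it. For a kernel $W$, let $a+\alpha_x$ be the average of row $x$ over the part containing $x$, and let $b+\beta_x$ be its average over the other part. Write $W\preceq W_c+\eta$ if $\iint_{X\times Y}(W-W_c)\le\eta$ for all $X,Y$. We first show that $W_c$ is a strict local maximum of $F_c$.

\begin{lemma}\label{lemLocalMax}
There are $\sigma,\eta,\kappa>0$ such that every $K$-bounded $W\preceq W_c+2\eta$ with $\alpha_x\le\sigma$ for all $x$ satisfies $F_c(W)\le F_c(W_c)-\kappa\|W-W_c\|_2^2$. Moreover $\Psi(a+\sigma,y)<\Psi(a,b)$ for all $y\in[0,4K]$.
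\end{lemma}

\begin{proof}
Let $I(u\,|\,v)=u\log(u/v)-u+v$, $H=W-W_c$ and $I=\iint I(W\,|\,W_c)\ge\|H\|_2^2/(2K)$. Since $W_c$ solves~\eqref{eqMF},
\begin{equation}\label{eqTaylor}
F_c(W)-F_c(W_c)=-\tfrac12I-\tfrac12\tr(W_cH^2)-\tfrac16\tr H^3 ,
\end{equation}
where powers are operator powers. Also $\tr(W_cH^2)=\frac14\int Q(\alpha_x,\beta_x)\,dx$, where $Q(\alpha,\beta)=a(\alpha^2+\beta^2)+2b\alpha\beta$.

Put $S(\alpha,\beta)=2I(a+\alpha\,|\,a)+2I(b+\beta\,|\,b)$. We claim that for some $\sigma,\kappa_0>0$,
\begin{equation}\label{eqRowIneq}
(1-\kappa_0)S+Q\ge0\qquad\text{on }[-a,\sigma]\times[-b,4K].
\end{equation}
The Hessian of $S+Q$ at the origin is $2J$, which is positive definite. By compactness it suffices to show that $S+Q>0$ for $\alpha\le0$ and $(\alpha,\beta)\ne0$. Only the case $\alpha<0<\beta$ needs an argument. With $a'=a+\alpha/3$ and $b'=b+\beta/3$, the usual bound $2I(v+u\,|\,v)\ge u^2/(v+u/3)$ gives
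\[
S+Q\ge(1/a'+a)\alpha^2+(1/b'+a)\beta^2-2b|\alpha|\beta .
\]
If $\beta/b\le|\alpha|/a$, then $a'b'\le ab$ and $a/a'+a/b'\ge1+a/b$. So this form has determinant at least $\det J>0$. Otherwise $2b|\alpha|\beta\le2a\beta\min(\beta,b)$, which is at most $(1/b'+a)\beta^2$. This is clear if $\beta\ge2b$, and for $\beta<2b$ it follows from $ab'<2ab<1$. So~\eqref{eqRowIneq} holds. The last assertion of the lemma follows, because $\Psi(a,b)-\Psi(a+\alpha,b+\beta)=(2S+Q)/8$.

By Jensen's inequality in each row, $I\ge\frac14\int S(\alpha_x,\beta_x)\,dx$. So~\eqref{eqTaylor} is at most $-\kappa_0I/2+\|H\|_2^3/6$. This proves the lemma when $\|H\|_2$ is below a small constant $\eta_1$.

Now suppose $\|H\|_2\ge\eta_1$. The last two terms of~\eqref{eqTaylor} equal $-\frac16R(W)$, where $R(W)=\tr W^3-\tr W_c^3-3\tr(W_c^2H)$ is continuous in the cut norm. If $W\le W_c$ pointwise, then $R(W)\ge0$, because $x_1x_2x_3\ge x_1+x_2+x_3-2$ on $[0,1]^3$. If $W\preceq W_c+2\eta$ with $\eta$ small, then $W$ is close in cut norm to a kernel below $W_c$: average over a weakly regular partition refining $(A,B)$, and truncate. So for small $\eta$ we have $R(W)\ge-I$, and~\eqref{eqTaylor} is at most $-I/3$.
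\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGlauber}(2)]
By~\cite[Theorem 1.2]{JPPS} we may assume that $c$ is bounded. Put $D'=\lfloor(a+\sigma)\sqrt n/2\rfloor$ and
\[
\cS=\{G\in\cT:\ G\preceq W_c+\eta,\ \Delta(G[A]\cup G[B])\le D'\}.
\]
This family is closed under deleting edges, so $\nu=\mu(\cdot\mid\cS)$ is dominated by $G(n,p)$. We show that its boundary has $\nu$-measure $e^{-\Omega(\sqrt n)}$.

First, for every $\delta>0$,
\begin{equation}\label{eqLower}
Z(\cS)\ge\exp(n^{3/2}(F_c(W_c)-\delta)).
\end{equation}
Indeed, take the graphs within $\delta'\ll\delta$ of $W_c$ given by Lemma~\ref{lemLDP}(2). In each, isolate the $O(\delta'n/\sigma)$ vertices that violate the degree bound. This costs a factor at most $2^n(1+\lam)^{O(\delta'n^2/\sigma)}$.

Next, for every fixed $\eta'>0$,
\begin{equation}\label{eqCore}
\nu\big(\cut{G-W_c}>\eta'\big)\le e^{-\Omega(n^{3/2})} .
\end{equation}
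By Lemma~\ref{lemDense}, we need only consider graphs close to a $K$-bounded kernel, and to these we apply Lemma~\ref{lemLDP}(1) with $\delta\ll\eta'$. A kernel $W'$ within $\delta$ of a member of $\cS$ has $\int(\alpha_x-\sigma)_+\,dx=O(\delta)$. Scaling down its entries inside $A$ and $B$ achieves $\alpha_x\le\sigma$ for all $x$, at a cost of $O(\delta)$ in $L^1$. If the graph is not within $\eta'$ of $W_c$, Lemma~\ref{lemLocalMax} then gives $F_c(W')\le F_c(W_c)-\kappa\eta'^2/2$. Together with~\eqref{eqLower}, this proves~\eqref{eqCore}.

Call a vertex \emph{saturated} if it has $D'$ neighbors in its own part. Take $\eta'\ll\eta$. With $\nu$-probability $1-e^{-\Omega(\sqrt n)}$, the graph $G$ is within $\eta'$ of $W_c$ and has maximum degree at most $2c\sqrt n$. Fix a vertex $v$ and a graph $H=G-v$ arising from such a $G$. It has $O(\eta'n/\sigma)$ saturated vertices. By Corollary~\ref{corRow}, the neighborhoods of size at most $2c\sqrt n$ that saturate $v$ have weight at most
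\[
\exp\Big(\sqrt n\big(\max_{y\le4K}\Psi(a+\sigma,y)+\delta\big)\Big),
\]
where $\delta\to0$ as $\eta'\to0$. Now consider the independent sets of $H$ that avoid its saturated vertices and have $a\sqrt n/2$ vertices on the side of $v$ and $b\sqrt n/2$ on the other. Each of them extends $H$ to a member of $\cS$, and their weight is at least $\exp(\sqrt n(\Psi(a,b)-\delta))$. By Lemma~\ref{lemLocalMax} and a union bound over $v$, the $\nu$-probability that some vertex is saturated is $e^{-\Omega(\sqrt n)}$.

A graph of $\cS$ that is within $\eta'$ of $W_c$ and has no saturated vertex cannot leave $\cS$ in one step. So $\cS$ has conductance $e^{-\Omega(\sqrt n)}$. Finally, take three equipartitions, any two of which split $[n]$ into four nearly equal parts. The three corresponding families have equal measure by symmetry, and are essentially disjoint by~\eqref{eqCore}. So $\mu(\cS)\le1/2$, and the bottleneck bound~\cite[Chapter 7]{LP} completes the proof.
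\end{proof}

\end{document}
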